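\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[left=3.5cm,right=3.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbf Z}
\newcommand{\N}{\mathbf N}
\newcommand{\PP}{\mathcal P}
\newcommand{\BB}{\mathfrak B}
\newcommand{\JJ}{\mathfrak J}
\newcommand{\bd}{\mathsf{bd}^\star}
\newcommand{\mus}{\mu^\star}
\newcommand{\F}[1]{\textup{(\textsc{f}#1)}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\cost}{cost}

\begin{document}
\title{On Maharam's problem and Szemer\'edi's theorem for upper densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
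An upper density, in the sense of Leonetti and Tringali, is a normalized, monotone, subadditive and shift-invariant function $\mus$, defined on all sets of integers, such that $\mus(k\cdot X)=\frac1k\mus(X)$. Those authors asked for axioms from which Roth's or Szemer\'edi's theorem would follow. We prove that it suffices to add exhaustivity, the requirement that $\mus(X_n)\to0$ whenever the sets $X_n$ are pairwise disjoint. The reason is that Maharam's problem, which Talagrand settled in the negative for general submeasures, has a positive answer here: every exhaustive upper density is equivalent to a finitely additive one.

Two constructions mark the limits of these results. Without the scaling axiom, the answer to Maharam's problem is again negative, and a set of Banach density zero can get the value $1$. If the pigeonhole principle is imposed only on the translates of a set, even in the sharp form of Khintchine's recurrence theorem, then Roth's theorem can fail.
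\end{abstract}
\maketitle

\section{Introduction}

The theorems of Roth \cite{Roth} and Szemer\'edi \cite{Sz} find arithmetic progressions in every large set of integers, where size is measured by counting. It is natural to ask how much of the counting is needed, and whether a few formal properties of a notion of size already force the conclusion.

Leonetti and Tringali \cite{LT} provided a setting for this question. They call a function $\mus:\PP(\Z)\to\mathbf R$ an \emph{upper density} if the following hold for all $X,Y\subseteq\Z$, $k\in\N^+$ and $h\in\Z$:
\begin{enumerate}[label=(\textsc{f}\arabic*)]
\item $\mus(\Z)=1$;
\item $\mus(X)\le\mus(Y)$ if $X\subseteq Y$;
\item $\mus(X\cup Y)\le\mus(X)+\mus(Y)$;
\item $\mus(k\cdot X)=\frac1k\mus(X)$;
\item $\mus(X+h)=\mus(X)$.
\end{enumerate}
These axioms do not imply Roth's theorem, as the upper Buck density shows. The last question in \cite{LT} (Question 8) asks for a reasonable system of axioms that implies an abstract version of Roth's or Szemer\'edi's theorem. One could simply postulate a comparison with the Banach density, but that would explain nothing. We add instead a qualitative pigeonhole principle, which mentions neither counting nor arithmetic:
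\begin{enumerate}[label=(\textsc{e})]
\item $\mus(X_n)\to0$ for every sequence $X_1,X_2,\dots$ of pairwise disjoint sets.
\end{enumerate}

Property (\textsc{e}) is known as \emph{exhaustivity}. Maharam's problem \cite{Mah} asks whether every exhaustive submeasure is equivalent to a finitely additive measure. Kalton and Roberts \cite{KR} proved this for uniformly exhaustive submeasures, and Talagrand \cite{Tal} disproved it in general.

Our main result is that \emph{Maharam's problem has a positive answer for upper densities}: an upper density is exhaustive if and only if it is equivalent to an additive upper density (Theorems \ref{th:uniform} and \ref{th:main}). It follows that \F1--\F5 and (\textsc{e}) imply Szemer\'edi's theorem, in the form of a multiple recurrence theorem (Corollary \ref{cor:sz}). The classical theorem is an input to this last step, and we do not reprove it. What is new is that the axioms force a set of positive density to be large in the sense of counting.

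We then test the hypotheses. Without \F4, there is an exhaustive function that is equivalent to no measure and gives the value $1$ to a set of Banach density zero (Theorem \ref{th:noF4}). Moreover, (\textsc{e}) cannot be replaced by the pigeonhole principle for translates, which the upper asymptotic and Banach densities obey: some upper density satisfies Khintchine's recurrence theorem and gives the value $1$ to a set with no three-term progression (Theorem \ref{th:khin}).

Other axiomatic treatments of density are due to Freedman and Sember \cite{FS} and to Di Nasso and Jin \cite{DJ}. Keith and Leonetti \cite{KL} study the completeness of the associated pseudometrics, and Banakh and Lyaskovska \cite{BL1,BL2} study the pigeonhole principle for translates at the level of ideals. We know of no earlier work on Maharam's problem under \F4 and \F5.

One idea in our main proof is borrowed. Christensen \cite{Chr} showed that pathological submeasures violate Fubini's theorem. Farah and Zapletal \cite[Lemma 2.5]{FZ} obtained such a violation by matching the cells of finer and finer partitions with disjoint sets of large submeasure. We use the same matching, with residue classes as the cells. Axiom \F4 controls one of the two orders of integration, a combinatorial lemma on separated sets controls the other, and a zero--one law brings the two into conflict.

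\subsection*{Plan of the paper}
In \S\ref{sec:def}, we give definitions and examples and introduce the completion of $\PP(\Z)$. In \S\ref{sec:uniform}, we prove that exhaustive upper densities are uniformly exhaustive. The equivalent additive density and Szemer\'edi's theorem are derived in \S\ref{sec:structure}. The two counterexamples occupy \S\ref{sec:independence}, and \S\ref{sec:closing} lists what remains open.

\subsection*{Generalities}
We work in ZFC. We write $\N^+$ for the positive integers, $k\cdot X+h:=\{kx+h:x\in X\}$, and
\[
\bd(X):=\lim_{n\to\infty}\ \max_{x\in\Z}\frac{|X\cap[x+1,x+n]|}{n}.
\]
A \emph{measure} is a finite, non-negative, finitely additive function. A set is \emph{progression-free} if it contains no non-constant three-term arithmetic progression.

In \cite{LT} the ground set $\mathbf H$ may also be $\N$ or $\N^+$. Nothing is lost by working on $\Z$. Since finite sets have density zero \cite[\S5]{LT}, an upper density $\mus$ on $\mathbf H$ extends to the upper density $X\mapsto\mus(X\cap\mathbf H)$ on $\Z$, and exhaustivity is preserved. Conversely, the examples of \S\ref{sec:independence} give the value $1$ to $\N^+$, so they restrict to $\mathbf H$.

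\section{Exhaustive submeasures and upper densities}\label{sec:def}

A \emph{submeasure} on a Boolean algebra is a monotone, subadditive function with values in $[0,\infty[$ that vanishes at $\varnothing$. Every upper density is a submeasure on $\PP(\Z)$.

\begin{definition}
A submeasure $\varphi$ is \emph{exhaustive} if it satisfies \textup{(\textsc{e})}. It is \emph{uniformly exhaustive} if for every $\eps>0$ there is $L$ such that, among any $L$ pairwise disjoint elements, one has submeasure less than $\eps$.

We write $\varphi\ll\psi$ if for every $\eps>0$ there is $\delta>0$ such that $\psi(X)<\delta$ implies $\varphi(X)<\eps$. We call $\varphi$ and $\psi$ \emph{equivalent} if $\varphi\ll\psi$ and $\psi\ll\varphi$.
\end{definition}

\begin{example}\label{ex:log}
For a free ultrafilter $\mathcal U$ on $\N^+$, the formula
\[
\theta_{\mathcal U}(X):=\lim_{n\to\mathcal U}\frac1{\log n}\sum_{x\in X\cap[1,n]}\frac1x
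\]
defines an additive, and hence exhaustive, upper density. Finite maxima and quadratic means of exhaustive upper densities are again exhaustive upper densities. The upper logarithmic density is the pointwise supremum of the $\theta_{\mathcal U}$.
\end{example}

\begin{example}
The upper asymptotic, logarithmic and Banach densities are not themselves exhaustive. Each gives the value $1$ to $\bigcup_{n\in I}[2^{n!},2^{(n+1)!}[\,\cap\,\Z$ for every infinite $I\subseteq\N^+$.
\end{example}

Let $\varphi$ be a submeasure on an algebra of sets $\mathcal A$. Let $\BB$ be the metric completion of $\mathcal A$ under $d(X,Y):=\varphi(X\triangle Y)$, where sets at distance zero are identified. The Boolean operations are Lipschitz, so they extend to $\BB$ and make it a Boolean algebra. We keep the set-theoretic symbols for them, and we do not distinguish a set from its image in $\BB$.

The function $\varphi$ extends to a submeasure on $\BB$ with $d(a,b)=\varphi(a\triangle b)$. In particular, $\varphi(a)>0$ for $a\ne\varnothing$. The next lemma is standard; compare \cite[\S7]{Tal}.

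\begin{lemma}\label{lem:completion}
If $\varphi$ is exhaustive on $\mathcal A$, then:
\begin{enumerate}[label={\rm(\roman*)}]
\item $\varphi$ is exhaustive on $\BB$, and every monotone sequence in $\BB$ converges;
\item every closed ideal of $\BB$ has a largest element, and $\BB$ is a complete Boolean algebra.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $b_1,b_2,\ldots\in\BB$ be disjoint and let $\eps>0$. Pick $X_n\in\mathcal A$ with $d(X_n,b_n)\le2^{-n}\eps$. The sets $Y_n:=X_n\setminus\bigcup_{i<n}X_i$ are disjoint, and $b_n\setminus Y_n\subseteq\bigcup_{i\le n}(X_i\triangle b_i)$. Thus $\varphi(b_n)\le\varphi(Y_n)+\eps$, and $\varphi(b_n)\to0$.

A monotone sequence that is not Cauchy has a subsequence whose successive differences are disjoint and bounded below in submeasure. We have just excluded this.

(ii) Let $\JJ$ be a closed ideal. For each $n$ there is $a_n\in\JJ$ with $\varphi(b\setminus a_n)\le1/n$ for all $b\in\JJ$, since otherwise $\JJ$ would contain an increasing sequence that is not Cauchy. The limit of $a_1\cup\dots\cup a_n$ is the largest element of $\JJ$. Finally, the supremum of a subset of $\BB$ is the largest element of the closed ideal it generates.
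\end{proof}

From here to the end of \S\ref{sec:structure}, $\varphi$ is an exhaustive upper density and $\BB$ is the corresponding completion of $\PP(\Z)$. For $k\in\N^+$ and $h\in\Z$, consider the maps
\[
X\mapsto k\cdot X+h\qquad\text{and}\qquad X\mapsto X_{k,h}:=\{x\in\Z:kx+h\in X\}.
\]
They preserve unions, intersections and differences, and they are Lipschitz by \F4 and \F5. So they extend to $\BB$, where
\begin{equation}\label{eq:maps}
\varphi(k\cdot a+h)=\tfrac1k\varphi(a),\qquad k\cdot a_{k,h}+h=a\cap(k\cdot\Z+h),\qquad \varphi(a_{k,h})\le k\varphi(a).
\end{equation}
We also put $a^{[k]}:=\bigcup_{h=0}^{k-1}(k\cdot a+h)$, so that $\varphi(a^{[k]})\le\varphi(a)$.

\begin{definition}
An ideal of $\BB$ is \emph{stable} if it is mapped into itself by $a\mapsto k\cdot a+h$ and $a\mapsto a_{k,h}$ for all $k$ and $h$. An element $a\in\BB$ is \emph{self-similar} if $k\cdot a+h=a\cap(k\cdot\Z+h)$ for all $k$ and $h$.
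\end{definition}

Note that a self-similar $a$ satisfies $a^{[k]}=a$ for every $k$.

\begin{lemma}\label{lem:selfsimilar}
The largest element $a$ of a closed stable ideal is self-similar.
\end{lemma}

\begin{proof}
By stability, $k\cdot a+h\subseteq a$ and $a_{k,h}\subseteq a$. Hence
\[
a\cap(k\cdot\Z+h)=k\cdot a_{k,h}+h\subseteq k\cdot a+h\subseteq a\cap(k\cdot\Z+h).\qedhere
\]
\end{proof}

\section{Uniform exhaustivity}\label{sec:uniform}

Call $G\subseteq\Z$ \emph{$L$-separated} if its distinct elements differ by at least $L$, and set
\[
\eta(L):=\sup\{\varphi(G):G\text{ is $L$-separated}\}.
\]
An $L$-separated set has $L$ disjoint translates. Exhaustivity says nothing directly about this, since it concerns infinite families only. The next lemma bridges the gap by an argument akin to the paradoxical decomposition of a free group. It does not use \F4, but it relies on $\varphi$ being defined on all sets.

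\begin{lemma}\label{lem:sep}
We have $\eta(L)\to0$ as $L\to\infty$.
\end{lemma}

\begin{proof}
Suppose not. Since $\eta$ is non-increasing, there are $c>0$ and sets $G_1,G_2,\dots$ such that $G_j$ is $(2\cdot3^j)$-separated and $\varphi(G_j)\ge c$. Define a graph on $\Z$ whose edges of \emph{type} $j$ are the pairs $\{x,x+3^j\}$ with $x\in G_j$. Let $\Gamma_j$ be the subgraph with all the vertices and with the edges of type at most $j$.

We claim that each component $C$ of $\Gamma_j$ is a finite tree with $\max C-\min C<3^{j+1}$. This is clear for $j=0$. Assume it for $j-1$. The edges of type $j$ are pairwise disjoint, and any two of their endpoints differ by at least $3^j$. So each component of $\Gamma_{j-1}$ contains at most one such endpoint. A component of $\Gamma_j$ is therefore either a component of $\Gamma_{j-1}$, or two of them joined by one edge of length $3^j$. The claim follows.

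Thus the whole graph is a forest. Choose a root in each of its components. Let $R_j$ be the set of non-root vertices that are joined to their parent by an edge of type $j$. The sets $R_j$ are pairwise disjoint. Every edge of type $j$ has an endpoint in $R_j$, so
\[
G_j\subseteq R_j\cup(R_j-3^j).
\]
It follows that $c\le2\varphi(R_j)$ for all $j$, which contradicts (\textsc{e}).
\end{proof}

A \emph{fan of width $L$} is a list $B=(B_0,\dots,B_{L-1})$ of pairwise disjoint subsets of $\Z$. Let $\mathcal F=(B^1,\dots,B^N)$ be a finite list of fans, of widths $L_1,\dots,L_N$. For $a\in\BB$ we define
\[
\cost(\mathcal F):=\sum_{n=1}^N\eta(L_n),\qquad
\err(a,\mathcal F):=\mathbf E\,\varphi\Bigl(a\setminus\bigcup_{n=1}^NB^n_{h_n}\Bigr),
\]
where the $h_n$ are independent and uniformly distributed on $\{0,\dots,L_n-1\}$. So $\err(a,\mathcal F)$ is small when $a$ is nearly covered by picking one set at random from each fan.

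\begin{lemma}\label{lem:interleave}
With $K:=L_1\cdots L_N$, we have $\varphi(a^{[K]})\le\err(a,\mathcal F)+2\cost(\mathcal F)$.
\end{lemma}

\begin{proof}
Identify $h\in\{0,\dots,K-1\}$ with its digits $(h_1,\dots,h_N)$, where
\[
h=h_1+L_1h_2+\dots+L_1\cdots L_{N-1}h_N,\qquad 0\le h_n<L_n.
\]
Put $U_h:=\bigcup_nB^n_{h_n}$ and $E_n:=\bigcup_{h=0}^{K-1}(K\cdot B^n_{h_n}+h)$. Then
\[
a^{[K]}\subseteq\bigcup_{h=0}^{K-1}\bigl(K\cdot(a\setminus U_h)+h\bigr)\ \cup\ \bigcup_{n=1}^NE_n.
\]
By \eqref{eq:maps}, the first union has submeasure at most $\frac1K\sum_h\varphi(a\setminus U_h)=\err(a,\mathcal F)$. It remains to show that $\varphi(E_n)\le2\eta(L_n)$.

Fix $n$, and set $P:=L_1\cdots L_{n-1}$, $L:=L_n$ and $Q:=L_{n+1}\cdots L_N$. Write $h=h'+Ph_n+PLh''$ with $0\le h'<P$ and $0\le h''<Q$. Then
\[
Kx+h=P\bigl(L(Qx+h'')+h_n\bigr)+h',
\]
and so
\[
E_n=S^{[P]},\qquad\text{where}\quad S:=\bigcup_{i=0}^{L-1}\bigl(L\cdot(B^n_i)^{[Q]}+i\bigr).
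\]
The sets $(B^n_i)^{[Q]}$ are pairwise disjoint. Hence $S$ has at most one element in each interval $[Ly,Ly+L-1]$ with $y\in\Z$. Splitting by the parity of $y$ writes $S$ as a union of two $L$-separated sets. Thus $\varphi(E_n)\le\varphi(S)\le2\eta(L)$.
\end{proof}

Lemma \ref{lem:interleave} bounds $a^{[K]}$ and not $a$ itself. We get around this by passing to a self-similar element.

\begin{lemma}\label{lem:ideal}
Let $\JJ$ be the set of all $a\in\BB$ such that, for every $\eps>0$, some finite list of fans $\mathcal F$ has $\cost(\mathcal F)<\eps$ and $\err(a,\mathcal F)<\eps$. Then $\JJ=\{\varnothing\}$.
\end{lemma}

\begin{proof}
The function $\err(\cdot,\mathcal F)$ is monotone and $1$-Lipschitz. Concatenating two lists $\mathcal F$ and $\mathcal F'$ adds their costs, and
\[
\err(a\cup b,\mathcal F\mathcal F')\le\err(a,\mathcal F)+\err(b,\mathcal F').
\]
Hence $\JJ$ is a closed ideal.

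The maps $X\mapsto k\cdot X+h$ and $X\mapsto X_{k,h}$ send a fan to a fan of the same width. Applying one of them to both $a$ and $\mathcal F$ preserves the cost, and by \eqref{eq:maps} it multiplies the error by at most $k$. So $\JJ$ is stable.

By Lemmas \ref{lem:completion} and \ref{lem:selfsimilar}, $\JJ$ has a largest element $a$, and $a^{[K]}=a$ for all $K$. Lemma \ref{lem:interleave} now gives $\varphi(a)\le3\eps$ for every $\eps>0$. Thus $a=\varnothing$.
\end{proof}

\begin{theorem}\label{th:uniform}
Every exhaustive upper density is uniformly exhaustive.
\end{theorem}

\begin{proof}
Suppose that $\varphi$ is not. Then there is $c>0$ such that fans of every width exist with all their members of submeasure at least $c$. By Lemma \ref{lem:sep}, choose $L_n$ with $\eta(L_n)\le2^{-n}$, and let $B^n$ be such a fan of width $L_n$.

Let $h_1,h_2,\dots$ be independent random variables, with $h_n$ uniform on $\{0,\dots,L_n-1\}$. Define random elements of $\BB$ by
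\[
W_{M,N}:=\bigcup_{n=M}^NB^n_{h_n},\qquad W_M:=\lim_{N\to\infty}W_{M,N},\qquad W:=\lim_{M\to\infty}W_M.
\]
The first limit is increasing and the second is decreasing, so both exist by Lemma \ref{lem:completion}. Since $\varphi(W_M)\ge c$ for every $M$, we have $\varphi(W)\ge c$.

All these elements lie in the closure of the countable algebra generated by the sets $B^n_i$, which is a separable metric space. As a pointwise limit of simple functions, $W_M$ is measurable with respect to $(h_n)_{n\ge M}$. Hence $W$ is measurable with respect to the tail $\sigma$-field. By Kolmogorov's zero--one law and separability, $W$ is almost surely equal to a constant $w\in\BB$, and $\varphi(w)\ge c$.

Fix $M$. Almost surely $w\subseteq W_M$, and so $\varphi(w\setminus W_{M,N})\to0$ as $N\to\infty$. By bounded convergence,
\[
\err\bigl(w,(B^M,\dots,B^N)\bigr)\to0\qquad(N\to\infty).
\]
These lists have cost at most $2^{1-M}$, and $M$ is arbitrary. Therefore $w\in\JJ$, contrary to Lemma \ref{lem:ideal}.
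\end{proof}

\section{Structural results}\label{sec:structure}

The theorem of Kalton and Roberts \cite{KR} states that every uniformly exhaustive submeasure on an algebra of sets is equivalent to a measure. By Theorem \ref{th:uniform}, $\varphi$ is thus equivalent to a measure $\lambda$ on $\PP(\Z)$. Since $\lambda\ll\varphi$, it extends to a continuous measure on $\BB$. Since $\varphi\ll\lambda$, we have $\lambda(a)>0$ for $a\ne\varnothing$.

We now replace $\lambda$ by a measure that obeys \F4 and \F5. Let $\Theta$ be the set of all measures $\theta\le\varphi$ on $\PP(\Z)$ that satisfy these two axioms. Every measure below $\varphi$ is $1$-Lipschitz, and we extend it to $\BB$ by continuity.

\begin{lemma}\label{lem:invariant}
If $a\ne\varnothing$ is self-similar, then $\theta(a)>0$ for some $\theta\in\Theta$.
\end{lemma}

\begin{proof}
Fix $t>0$ with $t\lambda(a)<\varphi(a)$. Take a maximal disjoint family of elements $c_i\subseteq a$ with $\varphi(c_i)<t\lambda(c_i)$. It is countable, because $\lambda$ is finite. The limit $c$ of its finite unions satisfies
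\[
\varphi(c)\le\sum_i\varphi(c_i)\le t\lambda(a)<\varphi(a),
\]
so $b:=a\setminus c\ne\varnothing$. By maximality, $t\lambda\le\varphi$ on all elements below $b$. Hence $X\mapsto t\lambda(X\cap b)$ is a measure below $\varphi$, of total mass $s>0$, that vanishes on $\Z\setminus a$.

Let $\mathcal C$ be the set of all measures $m\le\varphi$ with $m(\Z)=s$ and $m(\Z\setminus a)=0$. It is non-empty and convex. It is also compact for pointwise convergence on $\PP(\Z)$: on the measures below $\varphi$, evaluation at $\Z\setminus a$ is a uniform limit of evaluations at sets, and so is continuous.

Recall the Markov--Kakutani theorem: commuting continuous affine self-maps of a non-empty compact convex set have a common fixed point. Since $a+1=a$, the shift maps $\mathcal C$ into itself. So the compact convex set $\mathcal C_0$ of shift-invariant members of $\mathcal C$ is non-empty.

For $m\in\mathcal C_0$ and $k\in\N^+$, put $(T_km)(X):=k\,m(k\cdot X)$. This is a shift-invariant measure, and $T_km\le\varphi$ by \F4. Its total mass is $k\,m(k\cdot\Z)=s$. It vanishes on $\Z\setminus a$, because $k\cdot(\Z\setminus a)=(k\cdot\Z)\setminus a$. Thus the $T_k$ are commuting continuous affine self-maps of $\mathcal C_0$. A common fixed point $\theta$ belongs to $\Theta$ and has $\theta(a)=s$.
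\end{proof}

\begin{theorem}\label{th:main}
For an upper density $\mus$, the following are equivalent:
\begin{enumerate}[label={\rm(\roman*)}]
\item $\mus$ is exhaustive;
\item $\mus$ is uniformly exhaustive;
\item there are an additive upper density $\theta$ and a constant $C$ such that $\theta\le C\mus$ and $\mus\ll\theta$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) are clear. Assume (i), and take $\varphi=\mus$. For $\theta\in\Theta$, the ideal $\{a\in\BB:\theta(a)=0\}$ is closed and stable. Its largest element $z_\theta$ is self-similar by Lemma \ref{lem:selfsimilar}.

Choose $\theta_1,\theta_2,\ldots\in\Theta$ such that $\lambda(z_{\theta_n})$ tends to the infimum of $\lambda(z_\theta)$ over $\Theta$. The measure $\theta:=\sum_n2^{-n}\theta_n\in\Theta$ attains this infimum, since $z_\theta\subseteq z_{\theta_n}$ for all $n$.

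Suppose that $z_\theta\ne\varnothing$. Lemma \ref{lem:invariant} gives $\theta'\in\Theta$ with $\theta'(z_\theta)>0$. Then $z_{(\theta+\theta')/2}$ lies strictly below $z_\theta$, and so it has smaller $\lambda$-measure. This is impossible. Hence $\theta(a)>0$ for every $a\ne\varnothing$.

If $\varphi\ll\theta$ failed, there would be $\eps>0$ and sets $X_n$ with $\theta(X_n)\le2^{-n}$ and $\varphi(X_n)\ge\eps$. The element $a:=\lim_M\lim_N\bigcup_{n=M}^NX_n$ would then have $\theta(a)=0$ and $\varphi(a)\ge\eps$, which is absurd. So $\theta/\theta(\Z)$ has the properties in (iii).
\end{proof}

\begin{corollary}[Abstract Szemer\'edi theorem]\label{cor:sz}
Let $\mus$ satisfy \F1--\F5 and \textup{(\textsc{e})}. Then $\mus\ll\bd$. Moreover, for all $\eps>0$ and $k\in\N^+$ there are $N\in\N^+$ and $\kappa>0$ such that, whenever $\mus(X)\ge\eps$,
\[
\mus\bigl(X\cap(X-n)\cap\dots\cap(X-(k-1)n)\bigr)\ge\kappa\qquad\text{for some }n\in\{1,\dots,N\}.
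\]
In particular, every set with $\mus(X)>0$ contains arbitrarily long arithmetic progressions.
\end{corollary}

\begin{proof}
Let $\theta$ and $C$ be as in Theorem \ref{th:main}. By additivity and shift-invariance, for every $N$,
\begin{equation}\label{eq:avg}
\theta(X)=\int\frac{|X\cap[x+1,x+N]|}{N}\,d\theta(x).
\end{equation}
Hence $\theta\le\bd$, and so $\mus\ll\bd$.

Choose $\delta>0$ such that $\mus(X)\ge\eps$ implies $\theta(X)\ge\delta$. By Szemer\'edi's theorem \cite{Sz}, there is $N$ such that every subset of $\{1,\dots,N\}$ with at least $\delta N/2$ elements contains a non-constant $k$-term progression (we may assume $k\ge2$).

Let $\mus(X)\ge\eps$, and let $Y$ be the set of $x$ with $|X\cap[x+1,x+N]|\ge\delta N/2$. Then $\theta(Y)\ge\delta/2$ by \eqref{eq:avg}. With $X_n:=\bigcap_{j=0}^{k-1}(X-jn)$, we have $Y\subseteq\bigcup_{i,n=1}^N(X_n-i)$. Thus $\theta(X_n)\ge\delta/(2N^2)$ for some $n\le N$, and we can take $\kappa:=\delta/(2CN^2)$.
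\end{proof}

\begin{remark}
Since $\mus\ll\bd$, every theorem on sets of positive upper Banach density applies to the sets with $\mus(X)>0$. This includes the polynomial Szemer\'edi theorem \cite{BeL} and the density finite sums theorem \cite{KMRR}. These conclusions pass to arbitrary pointwise suprema of exhaustive upper densities, a class that contains the upper logarithmic density (Example \ref{ex:log}).
\end{remark}

\begin{remark}
Monotonicity is not needed for the existence of progressions. Let $\mus$ be an upper quasi-density in the sense of \cite{LT}, so that \F2 is replaced by $\mus\le1$, and assume (\textsc{e}). Then $X\mapsto\sup_{Y\subseteq X}\mus(Y)$ is an exhaustive upper density that dominates $\mus$. Hence $\mus\ll\bd$ in this case too.
\end{remark}

\section{The role of the axioms}\label{sec:independence}

We first show that the scaling axiom is what separates Theorem \ref{th:main} from Talagrand's counterexample. Let $T:=\prod_{n\ge1}\{1,\dots,2^n\}$. Talagrand constructs an exhaustive submeasure $\nu$ on the clopen subsets of $T$, which we normalize by $\nu(T)=1$. It has the following property: for every $i\in\N^+$ there is $N_i$ such that
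\begin{equation}\label{eq:tal}
\nu\bigl(\{z\in T:z_n\ne\tau_n\text{ for all }n\in I\}\bigr)\le2^{-i}
\end{equation}
whenever $I\subseteq\N^+$ has $N_i$ elements and $1\le\tau_n\le2^n$ for $n\in I$. See \cite[Theorem 1.1 and \S\S3--4]{Tal}; the bound comes from the domination of his submeasure by the submeasure $\psi$ of \cite[\S3]{Tal}.

The completion of the clopen algebra is a complete Boolean algebra, by Lemma \ref{lem:completion}. By Sikorski's extension theorem \cite{Sik}, the canonical homomorphism into this completion extends to $\PP(T)$. Composing with $\nu$, we may assume that $\nu$ is an exhaustive submeasure on all of $\PP(T)$.

For a bounded function $f:T\to[0,\infty[$, put
\[
\|f\|:=\inf_{s>0}\bigl(s+\nu(\{f>s\})\bigr).
\]
This functional is monotone and subadditive, and it sends each constant $t\in[0,1]$ to $t$.

\begin{theorem}\label{th:noF4}
There are an exhaustive submeasure $\mus$ on $\PP(\Z)$ and a set $A\subseteq\N^+$ such that:
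\begin{enumerate}[label={\rm(\roman*)}]
\item $\mus$ satisfies \F1--\F3 and \F5, and $\mus(k\cdot\Z+h)=\frac1k$ for all $k$ and $h$;
\item $\mus(A)=1$ and $\bd(A)=0$;
\item there is no measure $\lambda$ with $\mus\ll\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose odd integers $q_i\ge2^{iN_i+1}$. Put $Q_i:=q_1\cdots q_i$, with $Q_0:=1$, and $D_i:=\{d\in\Z:|d|<q_i/2\}$. Every integer has a finite expansion $\sum_id_iQ_{i-1}$ with $d_i\in D_i$.

For each $i$, fix a set $I_i$ of $N_i$ indices $n$ with $2^n\ge q_i$. For $n\in I_i$, fix a surjection $\pi_{i,n}:\{1,\dots,2^n\}\to D_i$. For $z\in T$, let $\Sigma_i(z):=\{\pi_{i,n}(z_n):n\in I_i\}$. By \eqref{eq:tal},
\begin{equation}\label{eq:catch}
\nu\bigl(\{z:d\notin\Sigma_i(z)\}\bigr)\le2^{-i}\qquad\text{for every }d\in D_i.
\end{equation}

Let $\xi_{i,n}$ be independent random variables, with $\xi_{i,n}$ uniform on $\{1,\dots,2^i\}$. For $l\in\N^+$, let $\gamma_{z,l}$ be the law of
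\[
\sum_{i=1}^lQ_{i-1}\sum_{n\in I_i}\xi_{i,n}\,\pi_{i,n}(z_n).
\]
For every $j$, the support of $\gamma_{z,l}$ meets at most $\prod_{i\le j}2^{iN_i}\le2^{-j}Q_j$ residue classes modulo $Q_j$.

For fixed $l$, only finitely many distinct laws $\gamma=\gamma_{z,l}$ occur. Enumerate the triples $(l,\gamma,h)$ with $0\le h<l!$. Choose integers $x_{l,\gamma,h}\equiv h\bmod l!$ so that the finite sets $x_{l,\gamma,h}+\operatorname{supp}\gamma$ lie in $\N^+$, one after another, with gaps tending to infinity. Let $A$ be the union of these sets. All but finitely many intervals of $Q_j$ integers meet at most one of them, and so contain at most $2^{-j}Q_j$ elements of $A$. Hence $\bd(A)=0$.

Fix a free ultrafilter $\mathcal U$ on $\N^+$ and define probability measures on $\PP(\Z)$ by
\[
m_z(X):=\lim_{l\to\mathcal U}\frac1{l!}\sum_{h=0}^{l!-1}\gamma_{z,l}\bigl(X-x_{l,\gamma_{z,l},h}\bigr).
\]
Then $m_z(A)=1$ and $m_z(k\cdot\Z+h)=\frac1k$. Replacing one $\xi_{i,n}$ by $\xi_{i,n}+1$ changes probabilities by at most $2^{-i}$. Therefore
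\begin{equation}\label{eq:almost}
|m_z(X+dQ_{i-1})-m_z(X)|\le2^{-i}\qquad\text{for all }X\subseteq\Z\text{ and }d\in\Sigma_i(z).
\end{equation}
Now set
\[
\mus(X):=\sup_{t\in\Z}\bigl\|z\mapsto m_z(X+t)\bigr\|.
\]
Properties (i) and (ii) are immediate, and we turn to exhaustivity.

Fix $j$. Write $t\in\Z$ as $t=r+\sum_{i>j}d_iQ_{i-1}$, where $|r|<Q_j/2$, $d_i\in D_i$, and only finitely many $d_i$ are non-zero. By \eqref{eq:catch}, for all $z$ outside a set of submeasure at most $2^{-j}$, every non-zero $d_i$ with $i>j$ belongs to $\Sigma_i(z)$. For such $z$, \eqref{eq:almost} gives $m_z(X+t)\le m_z(X+r)+2^{-j}$. Consequently
\begin{equation}\label{eq:tight}
\mus(X)\le2^{1-j}+\max_{|r|<Q_j/2}\bigl\|z\mapsto m_z(X+r)\bigr\|.
\end{equation}

Let $X_1,X_2,\dots$ be disjoint, and fix $r\in\Z$ and $s>0$. Each $z$ lies in fewer than $1/s$ of the sets $E_n:=\{z:m_z(X_n+r)>s\}$. For $1\le p<1/s$, let $E_n^p$ consist of those $z$ for which $E_n$ is the $p$-th set of this sequence to contain $z$. For fixed $p$ the sets $E_n^p$ are disjoint, so $\nu(E_n)\le\sum_p\nu(E_n^p)\to0$. Thus $\|z\mapsto m_z(X_n+r)\|\to0$ for each $r$. By \eqref{eq:tight}, $\mus(X_n)\to0$.

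Finally, suppose $\mus\ll\lambda$ for a measure $\lambda$. Then $\lambda(A-n)$ is bounded below by a positive constant, uniformly in $n$. But $\frac1N\sum_{n=1}^N\lambda(A-n)\to0$, because $\bd(A)=0$. This proves (iii).
\end{proof}

Next we keep \F1--\F5 and ask for the pigeonhole principle only among the translates of a set. Consider the following form of Khintchine's recurrence theorem:
\begin{enumerate}[label=(\textsc{k})]
\item for every $X\subseteq\Z$ and every infinite $B\subseteq\Z$,
\[
\sup_{b,b'\in B,\ b\ne b'}\mus\bigl((X-b)\cap(X-b')\bigr)\ge\mus(X)^2.
\]
\end{enumerate}
Shift-invariant probability measures satisfy (\textsc{k}), by the Cauchy--Schwarz inequality. So do their suprema, which include the upper asymptotic, logarithmic and Banach densities.

The construction below rests on a game. It is a quantitative relative of the transfinite completions of ideals in \cite{BL1,BL2}.

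\begin{theorem}\label{th:khin}
There are an upper density $\mus$ satisfying \textup{(\textsc{k})} and a progression-free set $A\subseteq\N^+$ with $\mus(A)=1$.
\end{theorem}

\begin{proof}
For a finitely supported probability measure $\gamma$ on $\Z$, put
\[
D_K(X,\gamma):=\frac1K\sum_{h=0}^{K-1}\ \sup_{x\equiv h\bmod K}\gamma(X-x),\qquad D(X,\gamma):=\inf_KD_K(X,\gamma).
\]
The quantity $D_K$ does not increase when $K$ is replaced by a multiple, so $D=\lim_nD_{n!}$. It follows that $D$ is monotone and subadditive in $X$. It is unchanged when $X$ or $\gamma$ is translated, and $D(\Z,\gamma)=1$. Moreover,
\begin{equation}\label{eq:D}
D(X,\gamma*\gamma')\le D(X,\gamma)\qquad\text{and}\qquad D(k\cdot X,k\cdot\gamma)=\tfrac1kD(X,\gamma),
\end{equation}
where $k\cdot\gamma$ is the image of $\gamma$ under multiplication by $k$. The inequality holds because $\gamma*\gamma'$ is an average of translates of $\gamma$. The identity follows from $D_{kK}(k\cdot X,k\cdot\gamma)=\frac1kD_K(X,\gamma)$.

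Two players now build a measure $\gamma$, starting from the point mass at $0$. In each round, I names an infinite set $B\subseteq\Z$ and a number $s\in\N^+$. Then II picks an $s$-element set $F\subseteq B$, and $\gamma$ is replaced by $\gamma*u_F$, where $u_F$ is uniform on $F$. Let $\mus(X)$ be the infimum of those $\alpha$ for which I has a strategy that always reaches, after finitely many rounds, a position with $D(X,\gamma)\le\alpha$.

Axioms \F1, \F2 and \F5 are clear. For \F3, player I follows a strategy for $X$ until it succeeds, and then follows a strategy for $Y$ as if the game had just begun. By \eqref{eq:D}, both bounds hold at the final position.

For \F4, dilating a strategy for $X$ by $k$ gives $\mus(k\cdot X)\le\frac1k\mus(X)$. Conversely, take a strategy for $k\cdot X$. Whenever it calls for $(B,s)$, player I chooses an infinite set $B'$ and an integer $r$ with $k\cdot B'+r\subseteq B$, and plays $(B',s)$. He reports the answer $F'$ to the strategy as $k\cdot F'+r$. If the true position is $\gamma$, the simulated position is a translate of $k\cdot\gamma$. So \eqref{eq:D} gives $\mus(X)\le k\mus(k\cdot X)$. Hence $\mus$ is an upper density.

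To prove (\textsc{k}), write $X_{b,b'}:=(X-b)\cap(X-b')$, and let $\beta$ exceed the supremum in (\textsc{k}). Player I opens with $(B,s)$ and receives $F$. He then follows, one after another, strategies for the sets $X_{b,b'}$ with distinct $b,b'\in F$. This leads to a position $u_F*\gamma$ with $D(X_{b,b'},\gamma)\le\beta$ for all these pairs. By the Cauchy--Schwarz inequality, for every $x$,
\[
\bigl((u_F*\gamma)(X-x)\bigr)^2\le\frac1s+\frac1{s^2}\sum_{b\ne b'}\gamma(X_{b,b'}-x).
\]
Take the supremum over each residue class modulo $n!$, average over the classes, apply Cauchy--Schwarz again, and let $n\to\infty$. We obtain $D(X,u_F*\gamma)^2\le\frac1s+\beta$. Thus $\mus(X)^2\le\frac1s+\beta$ for all $s$, which proves (\textsc{k}).

It remains to construct $A$. If $P$ and $G$ are finite progression-free sets, then $P\cup(G+x)$ is progression-free whenever $|x|$ is large enough. We use this twice.

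First, enumerate all triples $(G,K,h)$ in which $G$ is finite and progression-free. Adding one distant translate at a time, we obtain a progression-free set $A\subseteq\N^+$ that contains, for each triple, a set $G+x$ with $x\equiv h\bmod K$. Then $D(A,\gamma)=1$ whenever $\gamma$ has progression-free support.

Second, II can keep the support of $\gamma$ progression-free forever. It suffices to pick the elements of $F$ from the infinite set $B$ with rapidly growing absolute values. Therefore $\mus(A)=1$.
\end{proof}

\section{Closing remarks}\label{sec:closing}

Theorem \ref{th:noF4} shows that Theorem \ref{th:main} and the comparison with the Banach density both fail without \F4. It does not show that Szemer\'edi's theorem fails, and we have not been able to decide this.

\begin{question}
Let $\mus$ be an exhaustive, shift-invariant submeasure on $\PP(\Z)$. Must every set with $\mus(X)>0$ contain arbitrarily long arithmetic progressions, or at least one of length three?
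\end{question}

A positive answer would apply to all suprema of such submeasures. It would therefore cover the upper asymptotic and Banach densities, as well as some sets of Banach density zero.

Theorem \ref{th:noF4} also shows that an invariant exhaustive submeasure on a group need not be controlled by any invariant mean. This suggests one more problem.

\begin{question}
Is a group $G$ amenable as soon as $\PP(G)$ carries a non-zero, left-invariant, exhaustive submeasure?
\end{question}

\end{document}
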